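\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\bI}{\mathbb I}
\newcommand{\bJ}{\mathbb J}
\newcommand{\La}{\Lambda}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gldim}
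\newcommand{\rdim}{\operatorname{\cI-res-dim}}
\newcommand{\cdim}{\operatorname{\cI-cores-dim}}
\newcommand{\rgldim}{\operatorname{\cI-res-gldim}}
\newcommand{\intdim}{\operatorname{int-res-dim}}
\newcommand{\intgldim}{\operatorname{int-res-gldim}}

\title{A direct proof of the finiteness of interval resolutions\\
of persistence modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asashiba, Escolar, Nakashima and Yoshiwaki proved that the interval resolution
global dimension of a finite poset is finite. We derive this theorem directly
from the definitions, by following one point of the poset through a resolution.
The argument uses no quasi-hereditary algebras and does not pass to an
endomorphism algebra. We also give short proofs, free of almost split sequences,
of their formula for this dimension in terms of Auslander--Reiten translates and
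of their formula for compressed multiplicities on commutative ladders.
\end{abstract}

\section{Introduction}

Persistent homology describes data by a representation of a poset of parameters.
With one parameter, the representation is a direct sum of interval modules. With
several parameters this usually fails, and one may try instead to resolve the
representation by sums of interval modules. To extract a signed count of
intervals from such a resolution, one needs to know that it stops.

Blanchette, Br\"ustle and Hanson \cite{BBH} established this for families of
intervals with a single source and for families of upsets. They showed that it
fails for some other families, and asked about the family of all intervals.
Asashiba, Escolar, Nakashima and Yoshiwaki \cite{AENY} gave the answer: every
finite poset has finite interval resolution global dimension. They also showed
that this dimension is attained at the Auslander--Reiten translate of an interval
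module.

We know of two routes to the finiteness theorem. Both first prove that the
endomorphism algebra $\La$ of the sum of all interval modules has finite global
dimension, and then transfer the result to resolutions. The proof in \cite{AENY}
invokes Ringel's form \cite{Ringel} of Iyama's finiteness theorem \cite{Iyama},
which constructs a left strongly quasi-hereditary algebra from an iterated
radical. More recently, Aoki \cite{Aoki} put a Reedy structure on $\La$, which
makes it quasi-hereditary by a theorem of Dalezios and
\v{S}\v{t}ov\'{\i}\v{c}ek \cite{DS}. Aoki goes much further and computes
$\gldim\La$ exactly.

In this work, we argue on the resolution itself (Theorem~\ref{thm:finite}). At
each step we take an approximation of least dimension. A summand in degree $n$
that is nonzero at a point $p$ then starts a chain of $n$ non-isomorphisms
between interval modules, all nonzero at $p$. Such a chain cannot meet an
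interval twice, so $n$ is bounded. The whole proof consists of three lemmas of a
few lines each and this observation.

The lemmas are known, and we reprove them. Lemma~\ref{lem:interval}(1) is dual to
\cite[Lemma~4.4]{AENY}. The injectivity statement in Lemma~\ref{lem:cover} is due
to Aoki, Escolar and Tada \cite[Theorem~1.1]{AET} and, independently, Asashiba
\cite[Proposition~4.8]{Asashiba}; see also \cite[Proposition~6.7]{BBH}. The paper
\cite{AET} is the closest to ours, but it still takes finiteness from Ringel's
theorem. Bounding a minimal resolution by chains of non-isomorphisms is the
familiar argument for algebras whose quiver has no oriented cycles. Our
contribution is to notice that injectivity on summands lets us keep the chain
nonzero at a fixed point, and that such chains have no cycles.

We then treat the remaining formulas of \cite{AENY}. The one for
Auslander--Reiten translates follows, for an arbitrary generator-cogenerator,
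from one standard exact sequence (Proposition~\ref{prp:tau}). Its dual has to be
stated with coresolutions, as Example~\ref{exm:star} shows. The one for
commutative ladders is an inclusion--exclusion of four vector spaces
(Theorem~\ref{thm:ladder}). No result of \cite{AENY} is assumed. References to
its statements follow the arXiv version.

\section{Background}

We fix a field $\kk$ and a nonempty finite poset $\cP$, and write
$D=\Hom_\kk(-,\kk)$. Algebras and modules are finite-dimensional, and $\dim$
means total dimension over $\kk$. Modules over the incidence algebra $\kk\cP$ are
identified with functors from $\cP$ to vector spaces. For $p\in\cP$ we put
$\up p=\{x\mid x\ge p\}$ and $\down p=\{x\mid x\le p\}$, and
$[p,q]=\up p\cap\down q$.

\begin{dfn}
A subset $C\subseteq\cP$ is \emph{convex} if it contains $[p,q]$ whenever it
contains $p$ and $q$. In that case $V_C$ denotes the module equal to $\kk$ on $C$
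and to $0$ elsewhere, with identity maps between comparable points of $C$. An
\emph{interval} is a nonempty convex subset that is connected under the
comparability relation, and $\bI$ is the set of intervals. The $V_I$ with
$I\in\bI$ are the \emph{interval modules}. A module isomorphic to a finite direct
sum of them, possibly empty, is \emph{interval-decomposable}.
\end{dfn}

The connected components of a convex set $C$ are intervals, so $V_C$ is
interval-decomposable. The indecomposable projectives $V_{\up p}$ and the
indecomposable injectives $V_{\down p}$ are interval modules.

\section{Approximations and resolutions}\label{sec:approx}

Let $A$ be an algebra and $G$ an $A$-module. Let $\cI=\add G$ be the class of
direct summands of finite direct sums of copies of $G$. We assume that $G$ is a
\emph{generator}, meaning that $\cI$ contains the projectives. It is a
\emph{cogenerator} if $\cI$ contains the injectives.

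\begin{dfn}
A \emph{right $\cI$-approximation} of $M$ is a morphism $f\colon X\to M$ with
$X\in\cI$ through which every morphism from a module in $\cI$ to $M$ factors. An
\emph{$\cI$-resolution} of $M$ is a sequence of right $\cI$-approximations
\[
 f_n\colon X_n\to K_n\quad(n\ge0),\qquad K_0=M,\quad K_{n+1}=\Ker f_n .
\]
It has \emph{length at most $n$} if $X_i=0$ for all $i>n$. The least $n\ge0$ for
which $M$ has such a resolution, or $\infty$ if there is none, is $\rdim M$. The
supremum over all $M$ is $\rgldim A$. Coresolutions and $\cdim M$ are defined
dually.
\end{dfn}

Since $G$ is a generator, right approximations are surjective. A resolution thus
gives an exact sequence $\cdots\to X_1\to X_0\to M\to0$, which by construction
stays exact under $\Hom_A(Y,-)$ for every $Y\in\cI$.

\begin{lem}\label{lem:least}
Every module $M$ has a right $\cI$-approximation $f\colon X\to M$ such that no
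nonzero submodule $N\subseteq\Ker f$ satisfies $X/N\in\cI$.
\end{lem}

\begin{proof}
A basis of $\Hom_A(G,M)$ gives an approximation $G^r\to M$. Among all
approximations, choose $f\colon X\to M$ with $\dim X$ least. If
$N\subseteq\Ker f$ and $X/N\in\cI$, then the induced map $X/N\to M$ is again an
approximation, because $f$ factors through it. Hence $N=0$.
\end{proof}

\section{Finiteness of the global dimension and a formula for it}

\subsection{Finiteness}

Here $A=\kk\cP$ and $G=\bigoplus_{I\in\bI}V_I$. By Lemma~\ref{lem:interval}(2)
below and the Krull--Schmidt theorem, $\cI=\add G$ is the class of
interval-decomposable modules. We speak of \emph{interval approximations} and
\emph{interval resolutions}, and write $\intdim$ and $\intgldim$ for the
corresponding dimensions.

\begin{lem}\label{lem:interval}
Let $I$ be an interval.
\begin{enumerate}
\item[\rm(1)] Every quotient of $V_I$ is interval-decomposable.
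\item[\rm(2)] Every nonzero endomorphism of $V_I$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a submodule $N\subseteq V_I$, put $C=\{x\in I\mid N(x)=0\}$. If $x\le y$
in $I$ and $y\in C$, then $x\in C$, since $N(x)$ injects into $N(y)$. So $C$ is
convex, and $V_I/N=V_C$.

(2) An endomorphism acts by a scalar at each point of $I$. The scalars agree at
comparable points, hence on all of $I$.
\end{proof}

\begin{lem}\label{lem:cover}
Every module $M$ has a right interval approximation
$f\colon X=\bigoplus_j V_{J_j}\to M$, with $J_j\in\bI$, such that:
\begin{enumerate}
\item[\rm(a)] $f$ is injective on each summand $V_{J_j}$;
\item[\rm(b)] if $I\in\bI$ and $g\colon V_I\to X$ satisfies $fg=0$, then no
component $g_j\colon V_I\to V_{J_j}$ is an isomorphism.
\end{enumerate}
\end{lem}

\begin{proof}
Take $f$ as in Lemma~\ref{lem:least}. For $N=V_{J_j}\cap\Ker f$ we have
$X/N\in\cI$ by Lemma~\ref{lem:interval}(1), so $N=0$. This is (a). If $g_j$ in (b)
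were an isomorphism, then $N=\Img g$ would be a nonzero submodule of $\Ker f$
with $X/N\cong\bigoplus_{l\ne j}V_{J_l}\in\cI$, which is excluded.
\end{proof}

\begin{thm}[{cf.\ \cite[Proposition~4.5]{AENY}}]\label{thm:finite}
Let $\mu$ be the largest number of intervals of $\cP$ having a point in common.
Then $\intgldim\kk\cP\le\mu-1$. In particular, $\intgldim\kk\cP$ is finite.
\end{thm}

\begin{proof}
Resolve a module $M$ by approximations $f_n\colon X_n\to K_n$ as in
Lemma~\ref{lem:cover}, each $X_n$ with its given decomposition. Suppose that
$X_n\ne0$. Choose a summand $V_{I_n}$ of $X_n$ and a point $p\in I_n$.

Suppose that $i\ge1$ and that we have chosen a summand $V_{I_i}$ of $X_i$ with
$p\in I_i$. By (a), the map
\[
 V_{I_i}\xrightarrow{\ f_i\ }K_i=\Ker f_{i-1}\subseteq X_{i-1}
\]
is injective. So one of its components $h_i\colon V_{I_i}\to V_{I_{i-1}}$ is
nonzero at $p$, and in particular $p\in I_{i-1}$. By (b), $h_i$ is not an
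isomorphism. We obtain a chain of non-isomorphisms
\[
 V_{I_n}\xrightarrow{\ h_n\ }V_{I_{n-1}}\longrightarrow\cdots
 \xrightarrow{\ h_1\ }V_{I_0}.
\]
At $p$ each $h_i$ is a nonzero map $\kk\to\kk$, so any composite of these maps is
nonzero.

The intervals $I_0,\dots,I_n$ are distinct. Indeed, if $I_a=I_b$ with $a>b$, put
$u=h_{b+1}\cdots h_{a-1}\colon V_{I_{a-1}}\to V_{I_a}$, the identity if $a=b+1$.
Then $uh_a$ and $h_au$ are nonzero endomorphisms, hence invertible by
Lemma~\ref{lem:interval}(2). This makes $h_a$ an isomorphism, a contradiction.
All these intervals contain $p$, so $n+1\le\mu$. Thus the resolution has length
at most $\mu-1$.
\end{proof}

\subsection{The formula via Auslander--Reiten translates}

We return to an arbitrary algebra $A$. Let $\bJ$ be a finite set of
indecomposable modules such that $G=\bigoplus_{M\in\bJ}M$ is a generator and a
cogenerator. Put $\cI=\add G$ and $\La=\End_A(G)\op$, and let $H=\Hom_A(G,-)$, a
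functor to left $\La$-modules.

\begin{prp}[{cf.\ \cite[Proposition~4.6]{AENY}}]\label{prp:tau}
If $d=\rgldim A$ is finite, then
\[
 d=\max_{M\in\bJ}\,\rdim\tau M=\max_{M\in\bJ}\,\cdim\tau^{-1}M .
\]
\end{prp}

The proof uses the following lemma, which goes back to Auslander; compare
\cite[Lemma~2.1]{EHIS}.

\begin{lem}\label{lem:auslander}
We have $\rdim M=\pd_\La HM$ for every $M$, and
\[
 \rgldim A+2=\max\{2,\gldim\La\}.
\]
\end{lem}

\begin{proof}
The functor $H$ is an equivalence from $\cI$ to the projective $\La$-modules, and
$\Hom_A(X,M)\cong\Hom_\La(HX,HM)$ for $X\in\cI$
\cite[Proposition~II.2.1]{ARS}. A map $X\to M$ with $X\in\cI$ is an approximation
exactly when $HX\to HM$ is onto, and $H$ preserves kernels. So $\cI$-resolutions
of $M$ correspond to projective resolutions of $HM$, with the same lengths.

Every $M$ is the kernel of a map between injectives, which lie in $\cI$. It
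follows that the modules $HM$ are, up to isomorphism, exactly the kernels of maps
between projective $\La$-modules. For $n\ge0$, the kernel of such a map has
projective dimension at most $n$ if and only if its cokernel has projective
dimension at most $n+2$. Every $\La$-module is such a cokernel, so
$\rgldim A\le n$ if and only if $\gldim\La\le n+2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:tau}]
Put $t=\max_{M\in\bJ}\rdim\tau M=\pd_\La H\tau G$. Clearly $t\le d$. Let
$P_1\to P_0\to G\to0$ be a minimal projective presentation and let
$\nu=D\Hom_A(-,A)$. By the definition of $\tau$, the sequence
$0\to\tau G\to\nu P_1\to\nu P_0$ is exact. For projective $P$ there is a natural
isomorphism $H\nu P\cong D\Hom_A(P,G)$, so the cokernel of
$H\nu P_1\to H\nu P_0$ is $D\Hom_A(G,G)=D\La$. We get an exact sequence
\[
 0\to H\tau G\to H\nu P_1\to H\nu P_0\to D\La\to0 .
\]
The $\nu P_i$ are injective, so the $H\nu P_i$ are projective. Hence
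$\pd_\La D\La\le t+2$.

By Lemma~\ref{lem:auslander}, $e=\gldim\La$ is finite. Choose $L,L'$ with
$\Ext^e_\La(L,L')\ne0$ and embed $L$ in some $(D\La)^r$. As $\Ext_\La^{e+1}$
vanishes, $\Ext^e_\La((D\La)^r,L')$ maps onto $\Ext^e_\La(L,L')$. Therefore
$e\le\pd_\La D\La\le t+2$, and $d+2=\max\{2,e\}\le t+2$. This proves $d=t$.

Now consider the $A\op$-module $DG$, whose associated algebra is $\La\op$. Since
$\gldim\La\op=\gldim\La$, its resolution global dimension is also $d$ by
Lemma~\ref{lem:auslander}. We have $\tau DM\cong D\tau^{-1}M$, and $D$ exchanges
resolutions and coresolutions. The first equality for $DG$ is thus the second
equality for $G$.
\end{proof}

The idea behind this proof is the description by Auslander and Solberg \cite{AS}
of the relative injectives as $\add(\tau G\oplus DA)$. Combining
Theorem~\ref{thm:finite}, Lemma~\ref{lem:auslander} and
Proposition~\ref{prp:tau} gives the following.

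\begin{cor}[{cf.\ \cite[Propositions~4.5 and~4.9]{AENY}}]
For every finite poset $\cP$, the algebra $\End(\bigoplus_{I\in\bI}V_I)$ has
global dimension at most $\mu+1$, and
\[
 \intgldim\kk\cP=\max_{I\in\bI}\,\intdim\tau V_I
 =\max_{I\in\bI}\,\operatorname{int-cores-dim}\tau^{-1}V_I .
\]
\end{cor}

In \cite[Propositions~4.6 and~4.9]{AENY} the equality for $\tau^{-1}$ is obtained
by duality, but is printed with resolution dimension. The next example, which is
not used elsewhere, shows that coresolution dimension is needed.

\begin{exm}\label{exm:star}
Let $\cP=\{s,u_1,\dots,u_4\}$, with the relations $s<u_i$ only. Then $\kk\cP$ is
hereditary of type $\widetilde D_4$. The interval modules are the simple
projectives $V_{\{u_i\}}$ and the modules $T_B$ supported on
$\{s\}\cup\{u_i\mid i\in B\}$, for $B\subseteq\{1,2,3,4\}$. For a module $L$, put
$L^i=\Ker(L(s)\to L(u_i))$. Then $\Hom(T_B,L)=\bigcap_{i\notin B}L^i$, the empty
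intersection being $L(s)$.

First, $\intgldim\kk\cP\ge2$. Let $N(s)=\kk^3$ and $N(u_i)=\kk$, with the linear
forms $x,y,z,x+y+z$ as structure maps. The six lines $N^i\cap N^j$ give a
surjection $\bigoplus_{|B|=2}T_B\to N$. It is an approximation, because each
intersection of the $N^i$ is spanned by those of the six lines that it contains.
Its kernel $K$ has $\dim K(s)=3$, $\dim K^i=1$, and $K^i\cap K^j=0$ for $i\neq j$.
In an interval-decomposable module $L$, all $L^i$ are spanned by subsets of one
basis of $L(s)$. This is impossible for four distinct lines in a
three-dimensional space. So $K\notin\cI$ and $\intdim N\ge2$.

Second, $\intdim\tau^{-1}V_I\le1$ for all $I$. The $T_B$ with $|B|\le1$ are
injective, and those with $|B|=2$ are regular and permuted by $\tau^{-1}$. The
other interval modules are preprojective. So it suffices to treat a preprojective
module $M$. Take $f\colon X\to M$ as in Lemma~\ref{lem:cover} and put $K=\Ker f$.
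By (a), all summands of $X$ are preprojective. If $K^i\ne0$, there is a nonzero
map $T_B\to K\subseteq X$, where $B$ is the complement of $\{i\}$. But a nonzero
map from this $T_B$ to a preprojective interval module is an isomorphism, which
contradicts (b). Hence all structure maps of $K$ are injective, so $K$ is
projective and $\intdim M\le1$.
\end{exm}

\section{Compressed multiplicities and interval resolutions on commutative
ladders}

Let $\cP=\{1,\dots,m\}\times\{1,2\}$ with the product order, and write
$x_i=(i,1)$ and $y_i=(i,2)$. To an interval $I$ we attach five of its points:
\[
 (z_1,\dots,z_5)=
 \begin{cases}
 (y_l,y_k,y_i,x_i,x_j)&\text{if }I=[x_i,x_j]\sqcup[y_k,y_l],\ k\le i\le l\le j,\\
 (b,a,a,a,b)&\text{if }I=[a,b]\text{ lies in one row.}
 \end{cases}
\]
Every interval has one of these forms. In both cases
\begin{equation}\label{eq:points}
 I=[z_2,z_1]\cup[z_4,z_5]\qquad\text{and}\qquad
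 \up z_2\cap\up z_4=\up z_3 .
\end{equation}

\begin{dfn}[{\cite[Definition~5.1]{AENY}}]
The \emph{compressed multiplicity} $c^\xi_M(I)$ is the multiplicity of
$\kk\leftarrow\kk\to\kk\leftarrow\kk\to\kk$, with identity maps, as a direct
summand of the zigzag
\[
 M(z_1)\leftarrow M(z_2)\to M(z_3)\leftarrow M(z_4)\to M(z_5).
\]
\end{dfn}

\begin{thm}[{cf.\ \cite[Theorem~5.5]{AENY}}]\label{thm:ladder}
Let $0\to X_r\to\cdots\to X_0\to M\to0$ be an interval resolution, and let
$d_J^{(i)}$ be the multiplicity of $V_J$ in $X_i$. For every $I\in\bI$,
\[
 c^\xi_M(I)=\sum_{I\subseteq J\in\bI}\ \sum_{i=0}^r(-1)^id_J^{(i)} .
\]
\end{thm}

\begin{proof}
Let $W$ be the space of pairs $(v,w)\in M(z_2)\oplus M(z_4)$ having the same image
in $M(z_3)$. Let $W_1\subseteq W$ be the subspace where $v$ maps to zero in
$M(z_1)$, and $W_5\subseteq W$ the subspace where $w$ maps to zero in $M(z_5)$.
We claim that
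\begin{equation}\label{eq:incl}
 c^\xi_M(I)=\dim W/(W_1+W_5)=\dim W-\dim W_1-\dim W_5+\dim(W_1\cap W_5).
\end{equation}
These numbers are additive in the zigzag, and every zigzag is a direct sum of
interval representations \cite{Gabriel}. For the one with full support, $W=\kk$
and $W_1=W_5=0$. Any other vanishes at an end vertex, so that $W_1=W$ or $W_5=W$.
This proves \eqref{eq:incl}.

Put $U=\up z_2\cup\up z_4$. By \eqref{eq:points}, evaluation at $z_2$ and $z_4$
identifies $\Hom(V_U,M)$ with $W$. For $t\in\{1,5\}$, a morphism lies in $W_t$
exactly when it vanishes on $\up z_t$. Hence the four spaces on the right of
\eqref{eq:incl} are $\Hom(V_C,M)$ for the convex sets
\[
 C=U,\qquad U\setminus\up z_1,\qquad U\setminus\up z_5,\qquad
 U\setminus(\up z_1\cup\up z_5).
\]
Each $V_C$ is interval-decomposable, so $\Hom(V_C,-)$ keeps the resolution exact.
By \eqref{eq:incl}, $c^\xi_M(I)=\sum_i(-1)^ic^\xi_{X_i}(I)$. Finally,
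$c^\xi_{V_J}(I)$ is $1$ if $J$ contains all five points and $0$ otherwise. By
\eqref{eq:points} and the convexity of $J$, the first case occurs exactly when
$I\subseteq J$.
\end{proof}

Equivalently, the M\"obius inversion of $c_M^\xi$ over $(\bI,\subseteq)$ is
$J\mapsto\sum_i(-1)^id_J^{(i)}$, which is \cite[Corollary~5.7]{AENY}.

\begin{rmk}
The overall plan of this proof is that of \cite{AENY}, where the count
\eqref{eq:incl} comes from an almost split sequence. Writing down the four sets
$C$ removes the need for that sequence, for the adjoint functors, and for the
case check on the fifteen indecomposable zigzags.
\end{rmk}

\section{Discussion}

Theorem~\ref{thm:finite} holds for every finite poset and every field, and its
proof uses only the two properties in Lemma~\ref{lem:interval} and the fact that
interval modules have dimension at most one at each point. The bound $\mu-1$ is
crude and can be exponential in $|\cP|$. For the exact value one should turn to
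\cite{Aoki}, whose formula we do not recover.

Closure under quotients is the essential hypothesis. Let $\bJ$ be a finite set of
indecomposable modules over any algebra. Suppose that their sum $G$ is a
generator and that all their quotients lie in $\cI=\add G$. The proof of
Lemma~\ref{lem:cover} applies unchanged. Taking the direct sum over the summands
of $X_i$, we obtain an injective radical map from $X_i$ to a sum of copies of
$X_{i-1}$. Composing direct sums of these maps embeds $X_n$ in a sum of copies of
$X_0$ by a map in the $n$th power of the radical of $\cI$. So $X_n=0$ as soon as
$(\operatorname{rad}\End_A(G))^n=0$. For interval modules, evaluation at one point
replaces this appeal to nilpotency.

\begin{thebibliography}{99}

\bibitem{Aoki}
T.~Aoki, Interval endomorphism algebras of posets: Reedy structure,
combinatorics, and homological theory, arXiv:2609.15927, 2026.

\bibitem{AET}
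T.~Aoki, E.~G. Escolar and S.~Tada, Summand-injectivity of interval covers and
monotonicity of interval resolution global dimensions, arXiv:2308.14979, 2023.

\bibitem{Asashiba}
H.~Asashiba, Relative Koszul coresolutions and relative Betti numbers,
preprint, 2023.

\bibitem{AENY}
H.~Asashiba, E.~G. Escolar, K.~Nakashima and M.~Yoshiwaki, Approximation by
interval-decomposables and interval resolutions of persistence modules,
\emph{J. Pure Appl. Algebra} 227 (2023), 107397; arXiv:2207.03663.

\bibitem{ARS}
M.~Auslander, I.~Reiten and S.~O. Smal\o, \emph{Representation Theory of Artin
Algebras}, Cambridge University Press, 1997.

\bibitem{AS}
M.~Auslander and \O.~Solberg, Relative homology and representation theory I,
\emph{Comm. Algebra} 21 (1993), 2995--3031.

\bibitem{BBH}
B.~Blanchette, T.~Br\"ustle and E.~J. Hanson, Homological approximations in
persistence theory, \emph{Canad. J. Math.} 76 (2024); arXiv:2112.07632.

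\bibitem{DS}
G.~Dalezios and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, Linear Reedy categories,
quasi-hereditary algebras and model structures, preprint, 2024.

\bibitem{EHIS}
K.~Erdmann, T.~Holm, O.~Iyama and J.~Schr\"oer, Radical embeddings and
representation dimension, \emph{Adv. Math.} 185 (2004), 159--177.

\bibitem{Gabriel}
P.~Gabriel, Unzerlegbare Darstellungen I, \emph{Manuscripta Math.} 6 (1972),
71--103.

\bibitem{Iyama}
O.~Iyama, Finiteness of representation dimension, \emph{Proc. Amer. Math. Soc.}
131 (2003), 1011--1014.

\bibitem{Ringel}
C.~M. Ringel, Iyama's finiteness theorem via strongly quasi-hereditary algebras,
\emph{J. Pure Appl. Algebra} 214 (2010), 1687--1692.

\end{thebibliography}

\end{document}
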